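\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\rmfamily}
\spnewtheorem{notation}[theorem]{Notation}{\bfseries}{\rmfamily}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}

\newcommand{\D}{\mathscr{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\MT}{\mathbf{T}}
\newcommand{\epito}{\twoheadrightarrow}

\title{A Short Proof of Reiterman's Theorem for Algebras over a Monad}
\author{Claude}
\date{Autonomous unpublished manuscript}
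\institute{}

\begin{document}
\maketitle

\begin{abstract}
Chen, Ad\'amek, Milius and Urbat extended Reiterman's theorem to the finite
algebras of a monad on a variety of (ordered) algebras, with equations ranging
over a prescribed class of objects of variables. We prove their theorem in full
generality in two short steps: take a finite subcover, then take the image of
one homomorphism. Profinite terms enter only as points of a compact space. No
operations on them, no profinite monad and no relatively free profinite algebras
are needed. We also show that the appeal to compactness cannot be avoided: over
ZF the theorem is equivalent to the ultrafilter lemma.
\end{abstract}

\section{Introduction}

A class of regular languages is often best understood through the finite monoids
that recognise its members. The classes of monoids that occur in Eilenberg's
correspondence~\cite{Eilenberg} are the \emph{pseudovarieties}: those closed
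under finite products, submonoids and quotients. Reiterman~\cite{Reiterman} and
Banaschewski~\cite{Banaschewski} showed that pseudovarieties of finite algebras
are exactly the classes definable by \emph{profinite equations}, such as
$x^\omega=x^\omega x$. Pin and Weil~\cite{PinWeil} proved an ordered version, and
Boja\'nczyk~\cite{Bojanczyk} a version for languages over a monad on sorted sets.

Chen, Ad\'amek, Milius and Urbat~\cite[Theorem~4.12]{CAMU} established the
theorem for finite algebras of a surjection-preserving monad $\MT$ on any
variety $\D$ of algebras or ordered algebras. Their statement has a further
parameter, a class $\X$ of objects of variables, which determines the admissible
quotients. Their proof first builds a monad $\widehat\MT$ on profinite
$\D$-algebras. It shows that $\widehat\MT$ preserves surjections and cofiltered
limits, that its finite algebras are finitely copresentable, and that they
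coincide with the finite $\MT$-algebras. It then attaches to the pseudovariety a
second monad, a quotient of $\widehat\MT$, and applies a homomorphism theorem for
topological algebras.

Later treatments also pass through an intermediate theory. The journal
version~\cite{ACMU} allows more general base categories and replaces topology by
codensity monads and pro-completions. Urbat et al.~\cite{UACM} derive the
theorem from a lattice isomorphism between pseudovarieties and profinite
theories. Milius and Urbat~\cite{MU} prove an abstract variety theorem for
filters of quotients, which must then be translated into profinite equations.
Blumensath~\cite{Blumensath} develops a profinitary term monad in order to handle
infinitely many sorts.

This paper proves the theorem of~\cite{CAMU} without any of these constructions.
Suppose that a finite algebra $A$ satisfies all profinite equations valid in a
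pseudovariety $\V$, and present $A$ by a suitable surjection $e\colon TX\epito A$.
\begin{enumerate}[(a)]
\item Each pair of profinite terms separated by $e$ is separated by some
  homomorphism into a member of $\V$. By compactness, finitely many
  homomorphisms $h_i\colon TX\to B_i$ suffice for all pairs.
\item The image of $\langle h_1,\dots,h_n,e\rangle$ therefore embeds into
  $B_1\times\dots\times B_n$ and projects onto $A$. So $A$ lies in $\V$.
\end{enumerate}
The saving comes from the order of the steps. Compactness is applied first, and
the argument then returns at once to the ordinary free algebra $TX$. Hence no
algebra is ever done with profinite terms. We do not even need that ordinary
terms are dense among them. The proof handles the ordered and unordered cases
together, and its only outside ingredients are Tychonoff's theorem and the
description of free algebras and products for a monad.

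Both steps have precedents. The closest one known to us is the covering argument
by which Straubing and Weil~\cite[Sect.~2.2]{SW}, following Gehrke, Grigorieff
and Pin~\cite{GGP}, describe lattices of regular languages by profinite
equations. Step~(a) is that argument with homomorphisms in place of languages.
Straubing and Weil go on to obtain Reiterman's theorem for monoids together with
Eilenberg's theorem, whereas we need neither languages nor syntactic algebras.
Step~(b) is the familiar way of exhibiting a division of semigroups by the graph
of a relation, cf.~\cite{Eilenberg}. Profinite terms as compatible families are
essentially Reiterman's implicit operations~\cite{Reiterman}. For the classical
theorem there are also a combinatorial proof by Higgins~\cite{Higgins90,Higgins96}
and a nonstandard approach by Molchanov~\cite{Molchanov}. Our contribution is to
show that (a) and (b) by themselves prove the general theorem, with no hypothesis
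of countability or finite generation.

\section{Preliminaries}\label{sec:prelim}

We use the setting of~\cite{CAMU}. Like that paper, we write out the
single-sorted case; sorts are added in Remark~\ref{rem:sorts}.

\begin{assumption}
$\D$ is a variety of algebras, or a variety of ordered algebras with monotone
homomorphisms, for a finitary signature. $\MT=(T,\eta,\mu)$ is a monad on $\D$,
and $Tp$ is surjective whenever $p$ is.
\end{assumption}

\begin{notation}\label{not:order}
If $\D$ is unordered, the symbol $\le$ stands for equality. In both cases
morphisms preserve $\le$, and $\le$ is computed componentwise in products. A
morphism $m$ is \emph{order-reflecting} if $m(a)\le m(b)$ implies $a\le b$. In
the unordered case this means that $m$ is injective.
\end{notation}

We write $A$ for a $\MT$-algebra $(A,\alpha)$. \emph{Subalgebras} are given by
order-reflecting $\MT$-homomorphisms and \emph{quotients} by surjective ones.
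Products of $\MT$-algebras are formed as in $\D$. The algebra $(TX,\mu_X)$ is free
on $X$: for each morphism $f\colon X\to A$ of $\D$ there is exactly one
$\MT$-homomorphism $f^\sharp\colon TX\to A$ with $f^\sharp\cdot\eta_X=f$.

The following standard fact is our only use of the hypothesis on $T$.

\begin{lemma}\label{lem:image}
The image $R$ of a $\MT$-homomorphism $h\colon(A,\alpha)\to(B,\beta)$, with the
order inherited from $B$, is a subalgebra of $(B,\beta)$.
\end{lemma}

\begin{proof}
Write $h=m\cdot p$ in $\D$, with $p\colon A\epito R$ surjective and $m$ the
inclusion. Since $\beta\cdot Tm\cdot Tp=h\cdot\alpha$ and $Tp$ is surjective,
$\beta\cdot Tm$ takes its values in $R$. Thus $\beta\cdot Tm=m\cdot\rho$ for a
morphism $\rho\colon TR\to R$. The algebra laws for $\rho$ follow by cancelling
$m$ in $m\cdot\rho\cdot\eta_R=\beta\cdot\eta_B\cdot m=m$ and in
\[
  m\cdot\rho\cdot T\rho=\beta\cdot T\beta\cdot TTm
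  =\beta\cdot\mu_B\cdot TTm=m\cdot\rho\cdot\mu_R .
\]
\end{proof}

\section{Profinite Terms}\label{sec:terms}

A profinite term is something that has a value under every interpretation of the
variables in a finite algebra, compatibly with homomorphisms.

\begin{defn}\label{def:terms}
Let $X\in\D$. An \emph{interpretation} of $X$ is a $\MT$-homomorphism
$h\colon TX\to A_h$ into a finite $\MT$-algebra. A \emph{profinite term} over $X$
is a family $u=(u_h)$ of elements $u_h\in A_h$, one for each interpretation,
such that
\begin{equation}\label{eq:compat}
  g(u_h)=u_{g\cdot h}
\end{equation}
for all $\MT$-homomorphisms $g\colon A_h\to B$ with $B$ finite. The profinite
terms form a subspace $PX$ of the product $\prod_h A_h$ of discrete spaces. We
write $h^+\colon PX\to A_h$ for the projection $u\mapsto u_h$.
\end{defn}

To have a set of indices, one may restrict to algebras carried by the sets
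$\{1,\dots,n\}$, $n\ge0$. The other components are then determined
by~\eqref{eq:compat}.

\begin{expl}
For the free-monoid monad on sets and $x\in X$, let $u_h$ be the idempotent power
of $h(x)$. This family is the profinite word $x^\omega$.
\end{expl}

\begin{lemma}\label{lem:terms}
\begin{enumerate}[(a)]
\item $PX$ is compact and each $h^+$ is continuous.
\item $(g\cdot h)^+=g\cdot h^+$ for all $h$ and $g$ as above.
\item For each $t\in TX$ there is $\hat t\in PX$ with $h^+(\hat t)=h(t)$ for all
  interpretations~$h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each condition~\eqref{eq:compat} involves at most two coordinates, so $PX$ is
closed in $\prod_hA_h$, which is compact by Tychonoff's theorem. This gives~(a).
Item~(b) restates~\eqref{eq:compat}. For~(c) take $\hat t=(h(t))_h$.
\end{proof}

\begin{rem}\label{rem:same}
$PX$ is the space denoted $\hat T\hat X$ in~\cite[Remark~3.4(b)]{CAMU}, with the
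same maps $h^+$. There it is first introduced through a codensity monad. Our proof
does not depend on the agreement of the two descriptions: it uses only
Lemma~\ref{lem:terms}, which the Appendix checks directly for the codensity
definition as well.
\end{rem}

\section{Reiterman's Theorem for $\MT$-Algebras}\label{sec:main}

\subsection{Pseudovarieties and profinite (in-)equations}

The notions in this subsection are those of~\cite[Sect.~4.2]{CAMU}.

\begin{notation}
Fix a class $\X$ of objects of $\D$. A surjective morphism $q\colon B\epito A$ of
$\D$ belongs to $\E_\X$ if $A$ is finite and every morphism $Y\to A$ with $Y\in\X$
factors through $q$.
\end{notation}

\begin{assumption}\label{asm:X}
Each finite object $A$ of $\D$ admits a morphism $X\epito A$ in $\E_\X$ with
$X\in\X$.
\end{assumption}

\begin{defn}
A class of finite $\MT$-algebras is an \emph{$\X$-pseudovariety} if it is closed
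under finite products (including the empty one), subalgebras, and those quotients
whose underlying morphism lies in $\E_\X$.
\end{defn}

\begin{defn}
A \emph{profinite inequation over $\X$}, written $u\le v$, is a pair $u,v\in PX$
with $X\in\X$. It \emph{holds} in a finite $\MT$-algebra $A$ if
$h^+(u)\le h^+(v)$ for every interpretation $h\colon TX\to A$. A class of
inequations \emph{presents} the class of finite $\MT$-algebras in which they all
hold. For unordered $\D$, where $\le$ is equality, we speak of \emph{profinite
equations}.
\end{defn}

\begin{lemma}\label{lem:sound}
Profinite (in-)equations over $\X$ always present an $\X$-pseudovariety.
\end{lemma}

\begin{proof}
It suffices to consider one inequation $u\le v$ with $u,v\in PX$ and $X\in\X$. Let
$h\colon TX\to A$ be an interpretation. We use Lemma~\ref{lem:terms}(b).

Suppose that $A$ is a finite product of algebras $B_i$ in which $u\le v$ holds,
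or a subalgebra of one such algebra. Let $g_i\colon A\to B_i$ be the projections
or the embedding. Then
\[
  g_i(h^+(u))=(g_i\cdot h)^+(u)\le(g_i\cdot h)^+(v)=g_i(h^+(v))
  \quad\text{for all }i,
\]
and hence $h^+(u)\le h^+(v)$.

Suppose that $q\colon B\epito A$ is a quotient in $\E_\X$ and that $u\le v$ holds
in $B$. Choose $f\colon X\to B$ with $q\cdot f=h\cdot\eta_X$ and put $k=f^\sharp$.
Then $q\cdot k=h$ by freeness, so $h^+(u)=q(k^+(u))\le q(k^+(v))=h^+(v)$.
\end{proof}

\subsection{The theorem}

\begin{theorem}[Chen, Ad\'amek, Milius, Urbat]\label{thm:main}
The $\X$-pseudovarieties are exactly the classes of finite $\MT$-algebras
presented by profinite equations over $\X$ if $\D$ is unordered, and by profinite
inequations over $\X$ if $\D$ is ordered.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:sound}. For the other, let $\V$ be an
$\X$-pseudovariety, and let $A$ be a finite $\MT$-algebra satisfying every
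profinite inequation over $\X$ that holds throughout $\V$. We must show that
$A\in\V$. By Assumption~\ref{asm:X} there is $e_0\colon X\epito A$ in $\E_\X$ with
$X\in\X$. Put $e=e_0^\sharp\colon TX\to A$.

\begin{enumerate}[(a)]
\item For each interpretation $h$ of $X$, the set
\[
  F_h=\{\,(u,v)\in PX\times PX : h^+(u)\not\le h^+(v)\,\}
\]
is open and closed in a compact space, by Lemma~\ref{lem:terms}(a). An inequation
that fails in $A$ fails in some member of $\V$. So $F_e$ is covered by the sets
$F_h$ with $A_h\in\V$, and hence by finitely many of them, say for
$h_i\colon TX\to B_i$ with $B_i\in\V$ and $i=1,\dots,n$ (possibly $n=0$). Applying
this to the pairs $(\hat s,\hat t)$ of Lemma~\ref{lem:terms}(c), we get for all
$s,t\in TX$:
\begin{equation}\label{eq:key}
  h_i(s)\le h_i(t)\text{ for all }i
  \quad\Longrightarrow\quad e(s)\le e(t).
\end{equation}

\item Let $R$ be the image of
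\[
  r=\langle h_1,\dots,h_n,e\rangle\colon TX\to B_1\times\dots\times B_n\times A,
\]
a subalgebra by Lemma~\ref{lem:image}. By~\eqref{eq:key} the projection
$R\to B_1\times\dots\times B_n$ is order-reflecting, so $R\in\V$. The morphism
$e_0$ factors through the other projection $q\colon R\to A$, because
$e_0(x)=q(r(\eta_X(x)))$. Hence $q$ is surjective, and whatever factors through
$e_0$ factors through $q$. Thus $q\in\E_\X$, and therefore $A\in\V$.
\end{enumerate}
\end{proof}

\section{Applications and Examples}\label{sec:app}

The two instances singled out in~\cite{CAMU} arise as follows.

\begin{expl}\label{ex:X}
\begin{enumerate}[(a)]
\item Let $\X$ consist of the free $\D$-algebras on finite sets. Lifting
  generators shows that every surjection with finite codomain lies in $\E_\X$, and
  Assumption~\ref{asm:X} holds since a finite algebra is generated by its
  elements. The theorem then describes the classes closed under finite products,
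  subalgebras and all quotients. For the identity monad this is the theorem of
  Reiterman~\cite{Reiterman} and Banaschewski~\cite{Banaschewski}, or its version
  for ordered algebras~\cite{PinWeil}.
\item Let $\X$ consist of all finite objects of $\D$. Lifting the identity shows
  that $\E_\X$ is the class of surjections with finite codomain that split in
  $\D$, and identity morphisms witness Assumption~\ref{asm:X}. For the identity
  monad a split quotient is also a subalgebra, so the theorem describes the
  classes closed under finite products and subalgebras.
\end{enumerate}
\end{expl}

\begin{rem}\label{rem:sorts}
Suppose that $\D$ has finitely many sorts. A profinite term of sort $\sigma$ is a
compatible family of elements of sort $\sigma$, and the two sides of an inequation
have the same sort. In the proof, replace $PX\times PX$ by the disjoint union of
the spaces $(PX)_\sigma\times(PX)_\sigma$, which is again compact. Nothing else
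changes.

If there are infinitely many sorts and ``finite'' refers to the total number of
elements, then the empty product is not finite. One has to require instead that
$\V$ contain its finite subalgebras. The same proof then applies, since
$(PX)_\sigma$ is empty for every sort $\sigma$ in which $A$ is empty.
\end{rem}

The next result shows that every proof of Theorem~\ref{thm:main}, topological or
not, needs a principle as strong as the one used in step~(a). The
\emph{ultrafilter lemma} states that each proper filter on a set is contained in
an ultrafilter.

\begin{proposition}
Over ZF, Theorem~\ref{thm:main} is equivalent to the ultrafilter lemma.
\end{proposition}

\begin{proof}
The ultrafilter lemma implies in ZF that products of compact Hausdorff spaces are
compact~\cite{Herrlich}, and the proof above uses no other form of choice.

Conversely, assume the theorem, and let $\mathcal F$ be a proper filter on a set
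$I$. We may suppose that there is $S\subseteq I$ such that neither $S$ nor
$I\setminus S$ lies in $\mathcal F$. Let $\D$ be the category of sets, $\X$ the
class of finite sets, and $TX=X+I$. A $\MT$-algebra is a set $A$ with a map
$c\colon I\to A$. The finite algebras in which $c$ is constant on some member of
$\mathcal F$ form a pseudovariety $\V$. It does not contain $(\{0,1\},\chi_S)$,
where $\chi_S$ is the characteristic function of $S$. So some profinite equation
$u=v$, with distinct $u,v\in PX$, holds throughout $\V$.

Every map from $X+I$ to a finite set is an interpretation, for the algebra
structure given by its restriction to $I$. Hence~\eqref{eq:compat} holds for
arbitrary maps $h$ and $g$ with finite codomain. For $K\subseteq X+I$ write
$u[K]=u_{\chi_K}$, and likewise for $v$. Applying~\eqref{eq:compat} to
$h=\langle\chi_K,\chi_L\rangle$ and the maps $g\colon\{0,1\}^2\to\{0,1\}$ shows
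that $u[-]$ and $v[-]$ are homomorphisms of Boolean algebras.

Choose $h$ with $u_h\ne v_h$ and put $K=h^{-1}(u_h)$. Then $u[K]=1$ and $v[K]=0$
by~\eqref{eq:compat}. Let $J\in\mathcal F$. The map $\chi_{K\setminus J}$ is
constant on $J$, so it is an interpretation in a member of $\V$. Therefore
$u[K\setminus J]=v[K\setminus J]=0$, which forces $u[J]=1$. Thus
$\{J\subseteq I: u[J]=1\}$ is an ultrafilter on $I$ containing $\mathcal F$.
\end{proof}

\section{Conclusions and Future Work}

Reiterman's theorem for a monad on a variety rests on two facts: profinite terms
form a compact space, and images of homomorphisms are subalgebras. The profinite
monad retains its role in the duality theory of recognisable
languages~\cite{UACM}, but it is not needed for this theorem.

We have not treated the abstract base categories of~\cite{ACMU}, nor the algebras
of~\cite{Blumensath}, which have infinitely many sorts and are finite only in
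each sort. For the latter, step~(a) yields one finite subcover per sort. It would
be interesting to see how far an argument of this kind shortens the proofs in
those settings.

\appendix
\section{Details for Remark~\ref{rem:same}}

This appendix is needed only by a reader who takes the codensity monad as the
definition of profinite terms.

In~\cite{CAMU}, $\widehat\D$ is the full subcategory of topological $\D$-algebras
formed by the cofiltered limits of finite discrete ones. The object $\hat X$ is
the limit of all morphisms $f\colon X\to A$ of $\D$ with $A$ finite, and
$\hat f\colon\hat X\to A$ denotes the projection. The map $j\colon X\to\hat X$,
$x\mapsto(f(x))_f$, is a morphism of $\D$ with $\hat f\cdot j=f$. The functor
$\hat T$ is the right Kan extension along itself of the forgetful functor from
finite $\MT$-algebras to $\widehat\D$.

By the limit formula for Kan extensions~\cite[Theorem~X.3.1]{MacLane},
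$\hat T\hat X$ is the limit of the finite $\MT$-algebras $A$, indexed by all
morphisms $k\colon\hat X\to A$ of $\widehat\D$ and connected by
$\MT$-homomorphisms. The map $h^+$ is the projection with index
$\widehat{h\cdot\eta_X}$. The diagram is cofiltered, since finite $\MT$-algebras
have finite products and equalisers, formed as in $\D$. Its limit among
topological algebras therefore lies in $\widehat\D$, and is the limit there. So
$\hat T\hat X$ is the space of families $(w_k)$ with $g(w_k)=w_{g\cdot k}$ for all
$\MT$-homomorphisms $g$ between finite algebras.

Item~(a) of Lemma~\ref{lem:terms} now follows as before. Item~(b) holds because
$g\cdot\hat f=\widehat{g\cdot f}$. For~(c), put $w_k=(k\cdot j)^\sharp(t)$. This
family is compatible, as $g\cdot(k\cdot j)^\sharp=(g\cdot k\cdot j)^\sharp$, and
its component at $k=\widehat{h\cdot\eta_X}$ is $(h\cdot\eta_X)^\sharp(t)=h(t)$.
Hence Section~\ref{sec:main} applies word for word with $\hat T\hat X$ in place
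of $PX$.

\end{document}
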